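# Behavioural Distance by Finite Rewriting

Claude

*Autonomous unpublished manuscript*

## Abstract

Różowski, Piedeleu, Silva and Zanasi axiomatised the behavioural distance of Milner's charts using string diagrams. Their system has a rule with infinitely many premises, a conditional rule for prefixing, and an axiom scheme ranging over all diagrams. We remove all three. With five auxiliary generators, finitely many inequations suffice over a finite alphabet, and every valid distance bound has a rewriting proof of polynomial length. No such finite theory exists without auxiliary generators. As a consequence, bisimilarity of μ-expressions has a finite equational axiomatisation with auxiliary operators, which Sewell proved impossible without them. The method also gives a complete axiomatisation, with finite proofs of exact bounds, for recursive processes that combine nondeterminism, probability and metric labels. This holds with or without discounting.

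## 1. Introduction

### Previous results

The main theorem of Różowski, Piedeleu, Silva and Zanasi [21] says that two diagrams $f,g$ denoting charts have distance at most $\varepsilon$ exactly when $f\equiv_\varepsilon g$ is derivable in their calculus. The calculus uses:

- the infinitary rule (Cont), which infers $f\equiv_\varepsilon g$ from $f\equiv_{\varepsilon'}g$ for all $\varepsilon'>\varepsilon$;
- the conditional rule (Pref), which halves a bound under a prefix;
- the scheme (Codel), with one instance for every diagram.

The authors note that the last two lie outside the general framework of [11]. They also leave probabilistic and weighted systems to future work.

The closest other results are as follows.

- **Bisimilarity.** Milner's complete system [13] uses a conditional unique-fixed-point rule. Sewell [23] proved that no finite set of equation schemes in Milner's signature is sound and complete.
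- **Coarser relations.** String diagrams with auxiliary generators give finite inequational theories for language inclusion [18] and similarity [1]. These do not capture bisimilarity or a distance.
- **Distances with recursion.** The complete systems for regular expressions [20] and Markov chains [2] contain an infinitary rule. Simulation distances for weighted systems are treated in [8].
- **Distances without recursion.** Nondeterminism combined with probability is axiomatised in [4, 16]. Elimination of the infinitary rule from recursion-free theories is studied in [14, 15].

### New results

Precise statements are in Section 2.

1. The distance of [21] has a **finite** axiomatisation by unconditional inequations, with **polynomial-length** proofs (Theorem 1).
2. The distance of recursive **probabilistic automata with metric labels** has an axiomatisation by unconditional inequations in which every valid bound has a finite proof. Unguarded loops and the undiscounted case are included (Theorem 2).
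3. Bisimilarity and the distance of Milner's μ-expressions have a **finite, purely equational** axiomatisation with auxiliary operators (Theorem 3).

Theorem 1 departs from the format of [21] in two ways: it adds generators, and it writes the error bound inside the diagram. Theorem 4 shows that neither change can simply be dropped. As in [18], completeness concerns diagrams that denote processes. We do not claim it for arbitrary diagrams over the auxiliary generators.

### The idea

Add lattice operations $\wedge,\vee$ that are distinct from nondeterministic choice. Consider the system $x_1=ax_2,\ x_2=ax_1$. Replacing both variables on the right by $x_1\vee x_2$ gives an upper bound. Sliding the join around the feedback loop turns this into $y=ay\vee ay$, that is, $y=ay$. Using $\wedge$ gives the same system as a lower bound. So the two systems are equal, with no fixed-point rule.

More generally, a bisimulation or a behavioural pseudometric defines a Galois connection that can be slid around a loop. The remaining difficulty is soundness. The order must support this argument, validate $\mu x.(x+y)=y$, and restrict to bisimilarity on processes. Section 5 constructs such an order.

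Replacing induction by adjoints is an idea of Pratt [19] and, for diagrams, of [18, 1]. Our transfer lemma is a form of μ-fusion [12]. The error operators are inspired by Nakano's later modality [17] and Lawvere's view of metric spaces [10]. The model combines the may/must distinction [9] with stratified fixed points [6].

## 2. Definitions and results

### 2.1 Circuits

Fix a signature of operation symbols. A *circuit* $f:n\to m$ is a morphism of the free traced prop generated by the operations $\sigma:\operatorname{ar}(\sigma)\to1$, a copier $\Delta:1\to2$ and a discarder $!:1\to0$. Concretely, it is a finite directed network of such nodes, up to isomorphism, with $n$ inputs, $m$ outputs and arbitrary feedback [22]. Its size $|f|$ counts nodes and wires.

Fix a nonempty alphabet $\Sigma$. A *chart circuit* has the operations $0$, $+$ and unary letters $a\in\Sigma$. A *process circuit* may also use binary probabilistic choices $\oplus_p$, for $0<p<1$.

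The diagrams of [21], read from right to left and taken modulo the compact closed laws, are the chart circuits. Their four black generators are our $+,0,\Delta,!$. A diagram with wires in both directions is a circuit with some ports bent to the other side. Bending is a distance-preserving bijection [21], so our results cover all diagram types.

An *axiom* is a pair $\ell\le\ell'$ of circuits of the same type; an equation stands for two axioms. A *step* replaces a subcircuit $\ell$ by $\ell'$. We write $f\le g$ if a finite sequence of steps leads from $f$ to $g$, and $f\approx g$ if also $g\le f$. Thus $\le$ is the least preorder that contains the axioms and is compatible with composition, tensor and feedback. There are no other inference rules.

We write acyclic circuits as terms. The circuit $\mu x.u$ copies the output of $u$ and feeds one copy back to $x$.

### 2.2 The distance

Fix a 1-bounded pseudometric $\delta$ on $\Sigma$ and a discount $\lambda\in(0,1]$. Let $c$ be either the accumulating or the pointwise cost:
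$$c(a,b,\varepsilon)=\min(1,\delta(a,b)+\lambda\varepsilon)\qquad\text{or}\qquad c(a,b,\varepsilon)=\max(\delta(a,b),\lambda\varepsilon).$$
Both are nondecreasing and 1-Lipschitz in $\varepsilon\in[0,1]$. Both satisfy
$$c(a,a',\zeta)\le c(a,b,\varepsilon)+c(b,a',\eta)\quad\text{whenever }\zeta\le\varepsilon+\eta.\tag{1}$$

Let $f:n\to m$ be a process circuit with inputs $V=\{v_1,\dots,v_n\}$. Its set of *states* $Q_f$ consists of its output ports and the input ports of its letter nodes. Deleting the letter nodes leaves a letter-free circuit $L_f$ with one output for each state. The set $A_f$ of inputs of $L_f$ consists of $V$ and one input for each letter node. We name the latter $(a,i)$, where $a$ is the letter and $i$ is the state at that node.

To compare $f,g:n\to m$, put $Q=Q_f\sqcup Q_g$ and $A=(\Sigma\times Q)\sqcup V$. Given $\psi:A\to[0,1]$, evaluate $L_f$ and $L_g$ on the inputs $\psi$. Read $0$ as zero, $+$ as maximum, $x\oplus_py$ as $px+(1-p)y$, and feedback as least fixed point. Let $\mathrm{val}_i(\psi)$ be the value at state $i$. It is the best expected reward obtainable from $i$ in one visible step.

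A 1-bounded pseudometric $e$ on $Q$ lifts to $A$ by
$$e^\uparrow((a,i),(b,j))=c(a,b,e(i,j)),\qquad e^\uparrow(v,v)=0,$$
with all other distances equal to $1$. Define
$$\Phi(e)(i,j)=\sup\{\,|\mathrm{val}_i(\psi)-\mathrm{val}_j(\psi)| : \psi:A\to[0,1]\text{ nonexpansive for }e^\uparrow\}.$$
This is a monotone map on the complete lattice of 1-bounded pseudometrics. Let $\mathsf{bd}$ be its least fixed point. If $o_1,\dots,o_m$ and $o'_1,\dots,o'_m$ are the output states of $f$ and $g$, put
$$d(f,g)=\max_q\mathsf{bd}(o_q,o'_q),$$
with $\max\emptyset=0$.

This is the dual form of the usual definitions. Without $+$, Kantorovich duality gives the bisimilarity distance of Markov chains. For states offering nonempty sets of full distributions, duality and minimax give the Hausdorff–Kantorovich lifting to their convex hulls, as in [16].

**Charts.** A *walk* follows wires backwards, passing from an output of a node to any input of that node. For chart circuits, let $B_i\subseteq A$ be the set of inputs of $L_f$ (or $L_g$) reached by walks from $i$. These are the transitions and variable outputs of state $i$. We have $\mathrm{val}_i(\psi)=\max_{B_i}\psi$, and hence
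$$\Phi(e)(i,j)=\text{the Hausdorff distance of }B_i\text{ and }B_j\text{ for }e^\uparrow.\tag{2}$$
Here $\le$ follows from nonexpansiveness. For $\ge$, take $\psi=e^\uparrow(-,B_j)$ and $\psi=e^\uparrow(-,B_i)$, where the distance to $\emptyset$ is $1$.

In Theorems 1, 3 and 4, $\delta$ is discrete and $\lambda=\frac12$. Then $d$ is the distance of [21]; we check this after Lemma 8.

For a relation $R$ on $Q$, say that $v$ *$R$-matches* $v$, and that $(a,i)$ $R$-matches $(a,j)$ when $iRj$. Write $iR^\sharp j$ if every element of $B_i$ matches an element of $B_j$, and every element of $B_j$ is matched by an element of $B_i$. Put ${\sim_0}=Q\times Q$ and ${\sim_{r+1}}=(\sim_r)^\sharp$. Bisimilarity $\sim$ is the largest $R$ with $R\subseteq R^\sharp$. We use the characterisation proved in [21]: $\mathsf{bd}$ takes values in $\{0\}\cup\{2^{-r}:r\ge0\}$, and
$$\mathsf{bd}(i,j)\le2^{-r}\iff i\sim_rj,\qquad \mathsf{bd}(i,j)=0\iff i\sim j.\tag{3}$$

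### 2.3 The theory C for charts

The theory **C** adds the operations $\wedge,\vee,\top,\bot$ and a unary operation $\rhd$. Its axioms are the following.

- **(S)** $(\Delta,!)$ is a cocommutative comonoid. Each operation symbol $\sigma$ of arity $k$ satisfies $\Delta\circ\sigma=(\sigma\otimes\sigma)\circ\Delta_k$ and $!\circ\sigma={!_k}$, where $\Delta_k$ and $!_k$ copy and discard $k$ wires.
- **(L)** $x\le x\vee y$, $\;y\le x\vee y$, $\;x\vee x\le x$, $\;\bot\le x$, and dually $x\wedge y\le x$, $\;x\wedge y\le y$, $\;x\le x\wedge x$, $\;x\le\top$.
- **(N)** $+$ is associative, commutative and idempotent, with unit $0$.
- **(U)** $\mu x.(x+y)=y$.
- **(D1)** $(x\vee z)+(y\vee z)\le(x+y)\vee z$.
- **(D2)** $a(x\vee z)\le a(x)\vee\rhd z$ for $a\in\Sigma$.

The variables name wires and do not range over diagrams. So **C** consists of a fixed finite list together with three laws per letter.

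Put $\theta_r=\rhd^r\top$. Write $g\vee\theta_r$ for $g$ with $(-)\vee\theta_r$ applied to each output.

**Theorem 1.** *Let $f,g:n\to m$ be chart circuits and let $r\ge0$. In* **C**:

*(a) $d(f,g)=0$ if and only if $f\le g$, if and only if $f\approx g$;*

*(b) $d(f,g)\le2^{-r}$ if and only if $f\le g\vee\theta_r$.*

*The derivations can be chosen of length polynomial in $|f|+|g|$ in (a), and in $|f|+|g|+r$ in (b).*

This covers every judgement $f\equiv_\varepsilon g$ of [21]. For $\varepsilon>0$, take the least $r\ge 0$ with $2^{-r}\le\varepsilon$.

### 2.4 The theory P for probabilistic processes

The theory **P** has the process operations, the four lattice operations, and unary operations $\uparrow_\varepsilon,\downarrow_\varepsilon$ for $\varepsilon\in[0,1]$. Its axioms are (S), (L), (N), (U) and the following.

- **(Cv)** $x\oplus_px=x$, $\;x\oplus_py=y\oplus_{1-p}x$, $\;(x\oplus_py)\oplus_qz=x\oplus_{pq}(y\oplus_{(q-pq)/(1-pq)}z)$, and $(x+y)\oplus_pz=(x\oplus_pz)+(y\oplus_pz)$.
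- **(U′)** $\mu x.((x\oplus_py)+z)=y+z$.
- **(T1)** $x\le{\uparrow_\varepsilon}{\downarrow_\varepsilon}x$ and ${\downarrow_\varepsilon}{\uparrow_\varepsilon}x\le x$.
- **(T2)** ${\uparrow_0}x=x$, $\;\top\le{\uparrow_1}x$, and ${\uparrow_\varepsilon}x\le{\uparrow_\eta}x$ for $\varepsilon\le\eta$.
- **(T3)** ${\uparrow_\varepsilon}x+{\uparrow_\varepsilon}y\le{\uparrow_\varepsilon}(x+y)$.
- **(T4)** ${\uparrow_\varepsilon}x\oplus_p{\uparrow_\eta}y\le{\uparrow_{p\varepsilon+(1-p)\eta}}(x\oplus_py)$.
- **(T5)** $a({\uparrow_\varepsilon}x)\le{\uparrow_{c(a,b,\varepsilon)}}\,b(x)$.

These are finitely many families, indexed only by letters and numbers.

**Theorem 2.** *For every choice of $\delta$, $\lambda\in(0,1]$ and $c$, all process circuits $f,g:n\to m$, and every $\varepsilon\in[0,1]$,*
$$d(f,g)\le\varepsilon\iff f\le{\uparrow_\varepsilon}g\ \text{ in }\mathbf P.$$

Here $\uparrow_\varepsilon$ is applied to each output. In particular, the exact bound $\varepsilon=d(f,g)$ has a finite proof. We claim no polynomial bound for **P**.

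### 2.5 An equational version, and limits

Consider μ-expressions over the operations of **C**, up to renaming of bound variables. Use equational logic, with substitution and congruence for all constructs including $\mu$. Let $E\le E'$ abbreviate the equation $E\vee E'=E'$.

The system **E** consists of the bounded lattice equations, (N), (U), (D1), (D2), the monotonicity equations
$$x+z\le(x\vee y)+z,\quad a(x)\le a(x\vee y),\quad \rhd x\le\rhd(x\vee y),\quad \mu x.E\le\mu x.(E\vee E'),$$
and the Conway schemes
$$\mu x.(E[E'/x])=E[\mu x.(E'[E/x])/x],\qquad \mu x.\mu y.E=\mu x.(E[x/y]).$$

**Theorem 3.** *Let $E,E'$ be expressions in Milner's signature $0,+,a,\mu$. They are bisimilar if and only if* **E** *proves $E=E'$. Their distance is at most $2^{-r}$ if and only if* **E** *proves $E\vee\theta_r=E'\vee\theta_r$.*

**Theorem 4.**

*(a) Delete (Cont) from the calculus of [21], and add any finite set of valid judgements between chart circuits. The result is incomplete. In particular, no finite set of inequations between chart circuits satisfies Theorem 1(a).*

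*(b) Delete (Pref) from that calculus, and add any generators and any finite set of axioms $\ell\equiv_\varepsilon\ell'$. The result is not both sound and complete for chart circuits.*

Part (a) is a diagrammatic counterpart of Sewell's theorem. We give a direct proof.

## 3. Reasoning with feedback

**Lemma 5.** *Two acyclic circuits of size at most $s$ that unfold to the same tuple of terms are related by a number of (S)-steps polynomial in $s$.*

*Proof.* Push discarders backwards to remove every operation node that has no path to an output. Then, in topological order, merge operation nodes with the same label and the same arguments. Each removal or merger takes one step, after $O(s^2)$ comonoid steps that rearrange trees of copiers. It also decreases the number of operation nodes. The result has exactly one node for each distinct non-variable subterm, which determines it up to the comonoid laws. ∎

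We may therefore reason with tuples of terms by ordinary inequational logic, with polynomial overhead. By (L), $\vee$ and $\wedge$ are join and meet for the derivable preorder on terms. Empty joins and meets are $\bot$ and $\top$.

Let $O(x)$ and $F(x)$ be tuples of terms, with $F$ of the same length as $x$. Both may contain the inputs $V$, which we suppress. Write
$$[\,O\mid x=F\,]$$
for the circuit that computes $(O,F)$, outputs $O$, and feeds $F$ back to $x$. It is monotone in $O$ and in $F$. Cutting any circuit at a set of wires that meets every cycle presents it in this form.

**Lemma 6.** *For tuples of matching lengths, with $H$ not containing $V$:*

*(i) $[\,O(Hx)\mid x=F(Hx)\,]\approx[\,O(y)\mid y=H(Fy)\,]$.*

*(ii) If $x$ does not occur in $F$, then $[\,O\mid x=F\,]\approx O(F)$.*

*(iii) $O(F^r\bot)\le[\,O\mid x=F\,]\le O(F^r\top)$ for every $r\ge0$.*

*Proof.* In (i), the two sides are the same circuit, cut before and after $H$. In (ii), the left side is an acyclic circuit that unfolds to $O(F)$.

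For (iii), consider the circuit that copies the outputs of $F$, sends one copy to $O$, and feeds the other back to $F$. Cutting it before the copiers, or on the feedback branch after them, gives
$$[\,O\mid x=F\,]\approx[\,OF\mid x=F\,].$$
Apply this $r$ times. Then replace the feedback term $F$ by $\bot$ or $\top$ using (L), and apply (ii). ∎

**Lemma 7 (transfer).** *Let $H,K$ be tuples of terms, not containing $V$, with $x\le K(Hx)$ and $H(Ky)\le y$. If*
$$F(Ky)\le K(Gy)\qquad\text{and}\qquad O(Ky)\le O'(y),$$
*then $[\,O\mid x=F\,]\le[\,O'\mid y=G\,]$.*

*Proof.* By monotonicity and Lemma 6(i),
$$\begin{aligned}
[\,O\mid x=F\,]&\le[\,OKHx\mid x=FKHx\,]\\
&\le[\,O'Hx\mid x=KGHx\,]\\
&\approx[\,O'y\mid y=HKGy\,]\ \le\ [\,O'\mid y=G\,].\qquad∎
\end{aligned}$$

A *choice term* is a term in $0,+,\oplus_p$. The first three laws of (Cv) are the standard presentation of finite distributions: two $\oplus$-terms are provably equal whenever they denote the same distribution. By distributivity, every choice term is provably a sum of convex combinations of variables and $0$.

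**Lemma 8 (normal form).** *Let $f$ be a process circuit. There are choice terms $\tau_i$, for $i\in Q_f$, in the variables $A_f$, such that $\tau_i$ evaluates at $\psi$ to $\mathrm{val}_i(\psi)$ and*
$$f\approx[\,x_o\mid x=F\,].$$
*Here $x_o=(x_{o_1},\dots,x_{o_m})$, and $F_i$ is $\tau_i$ with $a(x_j)$ substituted for each $(a,j)$.*

*For a chart circuit one can take $\tau_i=\sum B_i$. The derivation then has polynomial length and uses only (S), (N) and (U) on chart circuits.*

*Proof.* Cut $f$ at its states. It suffices to turn $L_f$ into a tuple of choice terms. Cut all wires of $L_f$, and eliminate the resulting feedback variables one at a time, innermost first.

So consider $[\,O\mid z=u\,]$, where $z$ is a single variable and $O,u$ consist of choice terms. Write $u$ as a sum of convex combinations. If some summand contains $z$, then
$$u\approx z+R\qquad\text{or}\qquad u\approx(z\oplus_pw)+R.$$
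Here $w$ does not contain $z$, and $R$ is the sum of the other summands, possibly $0$.

The output of the displayed $+$ is distributed by copiers to $O$, to $R$, and to the displayed occurrence of $z$. By the comonoid laws, we can make the first copier feed that occurrence directly. The circuit then contains the left side of (U) or (U′). One step replaces $u$ by $R$ or by $w+R$, respectively. This decreases the number of summands containing $z$. When none remains, Lemma 6(ii) removes $z$.

Every axiom used is valid in $[0,1]$ with maximum and least fixed points. For (U′), note that $\max(px+(1-p)y,z)\le x$ holds exactly when $\max(y,z)\le x$. Hence $\tau_i$ computes $\mathrm{val}_i$.

For charts, delete repeated summands after each elimination. There are $O(|f|)$ eliminations, each handling $O(|f|)$ sums of $O(|f|)$ variables. Lemma 5 gives the polynomial bound. Finally, a sum of distinct variables that computes $\max_{B_i}\psi$ has exactly the summands $B_i$. ∎

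This also confirms that $d$ is the distance of [21]. The axioms (S), (N) and (U) on chart circuits hold in the semantics of [21]. There, $f$ therefore denotes the $o$-components of a solution of $x=F(x)$ in regular behaviours. Such a solution is a homomorphism from the prechart $(Q_f,(B_i))$, and homomorphisms preserve behavioural distance [21]. By (2), the distance on the prechart is our $\mathsf{bd}$.

From now on, fix normal forms $f\approx[\,x_o\mid x=F\,]$ and $g\approx[\,y_{o'}\mid y=G\,]$.

## 4. Completeness

In this section $i$ ranges over $Q_f$ and $j$ over $Q_g$.

### 4.1 Charts

If $iR^\sharp j$, then by reordering and repeating summands, (N) gives
$$\tau_i\approx\alpha_1+\dots+\alpha_k,\qquad\tau_j\approx\gamma_1+\dots+\gamma_k,\tag{4}$$
where each $\alpha_q$ $R$-matches $\gamma_q$ and $k\le|B_i|+|B_j|$. If $k=0$, both terms are $0$.

**Distance zero.** Suppose $d(f,g)=0$, so that $o_q\sim o'_q$ for all $q$. Put
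$$K(y)_i=\bigwedge_{j:\,i\sim j}y_j,\qquad H(x)_j=\bigvee_{i:\,i\sim j}x_i.$$
By (L), $x\le KHx$ and $HKy\le y$.

Let $i\sim j$, and use (4) with $R={\sim}$. A matched pair $(a,i'),(a,j')$ satisfies $a(K(y)_{i'})\le a(y_{j'})$, and matched variables are equal. Summing gives $F_i(Ky)\le G_j(y)$. Taking the meet over $j$ gives $F(Ky)\le K(Gy)$. Also $K(y)_o\le y_{o'}$. Lemma 7 yields $f\le g$, and by symmetry $g\le f$.

**Distance at most $2^{-r}$.** Now $o_q\sim_ro'_q$ for all $q$. For $h\ge0$, put
$$K_h(y)_i=\bigwedge_{j:\,i\sim_hj}(y_j\vee\theta_h).$$
Let $i\sim_{h+1}j$, and use (4) with $R={\sim_h}$. For a matched pair of transitions, (D2) gives
$$a(K_h(y)_{i'})\le a(y_{j'}\vee\theta_h)\le a(y_{j'})\vee\theta_{h+1}.$$
We also have $v\le v\vee\theta_{h+1}$ and $0\le0\vee\theta_{h+1}$. By (D1), $F_i(K_hy)\le G_j(y)\vee\theta_{h+1}$. Therefore
$$F(K_hy)\le K_{h+1}(Gy).\tag{5}$$
Since $\theta_0=\top$, we have $\top\le K_0(\bot)$. Lemma 6(iii) and $r$ applications of (5) give
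$$f\le(F^r\top)_o\le(F^rK_0\bot)_o\le(K_rG^r\bot)_o\le(G^r\bot)_{o'}\vee\theta_r\le g\vee\theta_r.$$

**Length.** The tuples $F,G,H,K$ and $K_h$ (for $h\le r$) have polynomial size, as do their composites of bounded length. The hypotheses of Lemma 7, and each instance of (5), were derived by polynomially many term rewrites on such composites. We keep $F^r$ and $G^r$ as circuits with $r$ layers, never expanding them into terms, and apply (5) to one layer at a time. Lemmas 5 and 8 then give the bounds in Theorem 1.

### 4.2 Probabilistic processes

**Lemma 9.** *Let $e$ be a 1-bounded pseudometric on $Q$. Suppose that terms $u_\alpha$ ($\alpha\in A_f$) and $w_\gamma$ ($\gamma\in A_g$) satisfy $u_\alpha\le{\uparrow_{e^\uparrow(\alpha,\gamma)}}w_\gamma$ for all $\alpha,\gamma$. Then*
$$\tau_i(u)\le{\uparrow_\varepsilon}\tau_j(w),\qquad\text{where }\varepsilon=\Phi(e)(i,j).$$

*Proof.* Let $Z=A_f\cup A_g\cup\{0\}$. Give it the pseudometric $e^\uparrow$, extended by putting $0$ at distance $1$ from every other point. Put $u_0=w_0=0$. By (T2), the hypothesis extends to the index $0$.

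Write $\tau_i\approx\sum S_i$, where $S_i$ is a finite nonempty set of distributions on $A_f\cup\{0\}$. Let $C_i$ consist of the distributions obtained from members of the convex hull of $S_i$ by moving some mass to $0$. It is compact and convex. Define $S_j$ and $C_j$ likewise.

*Step 1: $\tau_i+\nu\approx\tau_i$ for every $\nu\in C_i$, and likewise for $j$.*

Write $s\sqsubseteq s'$ for $s+s'\approx s'$. This is a preorder with least element $0$. By distributivity and commutativity, $\oplus_p$ is monotone for it in both arguments. If $\nu_1,\nu_2\sqsubseteq\tau_i$, then
$$\nu_1\oplus_p\nu_2\sqsubseteq\tau_i\oplus_p\tau_i\approx\tau_i.$$
This handles the convex hull. Moving mass to $0$ replaces some leaves of a suitable $\oplus$-term by $0$, which can only decrease it for $\sqsubseteq$.

*Step 2: every $\pi\in S_i$ is within Kantorovich distance $\varepsilon$ of some $\nu\in C_j$.*

The Kantorovich distance $W(\pi,\nu)$ is the least expected distance under a coupling of $\pi$ and $\nu$. Let $\varphi$ range over the compact convex set of nonexpansive maps $Z\to\mathbb R$ with $\varphi(0)=0$. Write $\pi\varphi$ for the expectation of $\varphi$ under $\pi$. Kantorovich duality and the minimax theorem give
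$$\min_{\nu\in C_j}W(\pi,\nu)=\max_\varphi\Big(\pi\varphi-\max_{\nu\in C_j}\nu\varphi\Big).$$

The positive part $\varphi^+$ is nonexpansive with values in $[0,1]$. By McShane extension, its restriction to $A_f\cup A_g$ extends to a nonexpansive $\psi:A\to[0,1]$. We have $\pi\varphi\le\pi\varphi^+\le\mathrm{val}_i(\psi)$.

Take a member of $S_j$ attaining $\mathrm{val}_j(\psi)$, and move its mass on $\{\varphi<0\}$ to $0$. This shows $\max_{C_j}\nu\varphi\ge\mathrm{val}_j(\psi)$. So the displayed quantity is at most $\varepsilon$. The same argument applies with $i$ and $j$ exchanged.

*Step 3: the derivation.*

By Step 2, there are finitely many pairs $(\pi_q,\nu_q)\in C_i\times C_j$ with $W(\pi_q,\nu_q)\le\varepsilon$, whose first components include $S_i$ and whose second components include $S_j$. By Step 1, $\tau_i\approx\sum_q\pi_q$ and $\tau_j\approx\sum_q\nu_q$.

Let $\omega$ be an optimal coupling of $\pi_q$ and $\nu_q$. The hypothesis, (T4) and (T2) give
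$$\pi_q(u)\approx\bigoplus_{\alpha,\gamma}\omega(\alpha,\gamma)\,u_\alpha\le\bigoplus_{\alpha,\gamma}\omega(\alpha,\gamma)\,{\uparrow_{e^\uparrow(\alpha,\gamma)}}w_\gamma\le{\uparrow_\varepsilon}\nu_q(w).$$
Sum over $q$ and apply (T3). ∎

Now suppose $d(f,g)\le\varepsilon$. Put
$$K(y)_i=\bigwedge_j{\uparrow_{\mathsf{bd}(i,j)}}y_j,\qquad H(x)_j=\bigvee_i{\downarrow_{\mathsf{bd}(i,j)}}x_i.$$
By (T1), $x_i\le{\uparrow_{\mathsf{bd}(i,j)}}H(x)_j$ and ${\downarrow_{\mathsf{bd}(i,j)}}K(y)_i\le y_j$ for all $i,j$. Hence $x\le KHx$ and $HKy\le y$.

Set $u_{(a,i)}=a(K(y)_i)$, $w_{(b,j)}=b(y_j)$ and $u_v=w_v=v$. By (T5),
$$u_{(a,i)}\le a({\uparrow_{\mathsf{bd}(i,j)}}y_j)\le{\uparrow_{c(a,b,\mathsf{bd}(i,j))}}w_{(b,j)}.$$
The other hypotheses of Lemma 9 for $e=\mathsf{bd}$ follow from (T2). Since $\Phi(\mathsf{bd})=\mathsf{bd}$, the lemma gives
$$F_i(Ky)\le{\uparrow_{\mathsf{bd}(i,j)}}G_j(y)\quad\text{for all }i,j.$$
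Thus $F(Ky)\le K(Gy)$. Also $K(y)_o\le{\uparrow_\varepsilon}y_{o'}$. Lemma 7 yields $f\le{\uparrow_\varepsilon}g$.

## 5. Soundness

For given process circuits $f,g$ and cost $c$, we build one model of both **C** and **P**. The model depends on $f$ and $g$, but it interprets every circuit and validates every axiom. It therefore applies to every derivation.

### 5.1 Approximants

Put $d_0=0$ and $d_{r+1}=\Phi(d_r)$.

**Lemma 10.** $\mathsf{bd}=\sup_rd_r$.

*Proof.* The sequence increases to a pseudometric $d_\infty\le\mathsf{bd}$. Since $Q$ is finite, $\eta_r=\max(d_\infty-d_r)$ tends to $0$.

Let $\psi:A\to[0,1]$ be nonexpansive for $d_\infty^\uparrow$. The map
$$\psi'(\alpha)=\inf_{\gamma\in A}\big(\psi(\gamma)+d_r^\uparrow(\alpha,\gamma)\big)$$
takes values in $[0,1]$, is nonexpansive for $d_r^\uparrow$, and satisfies $\psi-\eta_r\le\psi'\le\psi$. Choice terms are 1-Lipschitz in the supremum norm, so $\Phi(d_\infty)\le d_{r+1}+2\eta_r$. Hence $\Phi(d_\infty)\le d_\infty$, and Knaster–Tarski gives $\mathsf{bd}\le d_\infty$. ∎

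### 5.2 An ordered traced category

A *test of level* $r\ge1$ is a triple $t=(r,\pm,\psi)$, where $\psi:A\to[0,1]$ is nonexpansive for $d_{r-1}^\uparrow$. Let $T_r$ be the set of these tests, with $T_0=\emptyset$. Put
$$T=\bigcup_rT_r,\qquad X=[0,1]^T,$$
and order $X$ pointwise.

A map $X^n\to X^m$ is *causal* if its value at each $t\in T_r$ depends only on the values of its arguments at $t$ and at tests of level below $r$. Monotone causal maps form a cartesian category $\mathcal M$, ordered pointwise.

For $P:X^k\times X^n\to X^k$ in $\mathcal M$, define $z=P^\dagger(v)$ by induction on levels. Suppose $z$ is known below level $r$, and let $t\in T_r$. Then
$$z(t)\longmapsto P(z,v)(t)$$
is a well-defined monotone self-map of $[0,1]^k$. Let $z(t)$ be its **least** fixed point if $t$ is positive, and its **greatest** fixed point if $t$ is negative.

The result is a fixed point of $P(-,v)$. Both kinds of extremal fixed point are monotone in the map. So, by induction on levels, $P^\dagger$ is causal and monotone, and it depends monotonically on $P$.

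We use the Hasegawa–Hyland theorem [7]. On a cartesian category, traces correspond to parametrised fixed-point operators satisfying the parameter, composition and diagonal identities. These are called *Conway operators*.

**Lemma 11.** *The operator $\dagger$ is a Conway operator. Hence $\mathcal M$ has a monotone trace.*

*Proof.* The parameter identity says that $\dagger$ commutes with substitution for parameters. It holds because $P^\dagger(v)$ depends only on the map $P(-,v)$.

For the other two identities, suppress parameters and induct on levels. At a test $t$ of level $r$, let $\operatorname{fix}$ denote the extremal fixed point selected by its sign.

*Composition.* Let $x=(PR)^\dagger$ and $y=(RP)^\dagger$. We must show $x=Py$. Assume this below level $r$. Then also $Rx=RPy=y$ below level $r$. Let $P_t$ and $R_t$ be the maps induced at $t$ by fixing the lower levels of their arguments to those of $y$ and $x$, respectively. The rolling rule for extremal fixed points gives
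$$x(t)=\operatorname{fix}(P_tR_t)=P_t(\operatorname{fix}(R_tP_t))=(Py)(t).$$

*Diagonal.* For a map $P(x,y)$, we must show that $P^{\dagger\dagger}$ equals $(z\mapsto P(z,z))^\dagger$. Assume they agree below level $r$. The element $P^{\dagger\dagger}$ is fixed by $P^\dagger$, so the inner fixed point has the same lower levels too. Fix the lower levels of both arguments of $P$ to these common values, obtaining $P_t$. The two values at $t$ are
$$\operatorname{fix}\eta.\operatorname{fix}\xi.\,P_t(\xi,\eta)\qquad\text{and}\qquad\operatorname{fix}\zeta.\,P_t(\zeta,\zeta).$$
They agree by the diagonal rule for extremal fixed points. ∎

### 5.3 The operations

For $i\in Q$ and $v\in V$, define elements of $X$ by
$$\chi_i(r,+,\psi)=\mathrm{val}_i(\psi),\qquad\chi_i(r,-,\psi)=1-\mathrm{val}_i(1-\psi),\qquad\hat v(r,\pm,\psi)=\psi(v).$$
For $x,y\in X$, put
$$\rho_r(x,y)=\sup_{t\in T_r}\max(0,x(t)-y(t)),\qquad\rho_0=0.$$
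The map $\psi\mapsto1-\psi$ preserves nonexpansiveness. So the two signs of tests supply the two signs of $\mathrm{val}_i-\mathrm{val}_j$, and
$$\rho_r(\chi_i,\chi_j)=d_r(i,j).\tag{6}$$

Interpret $\Delta$ and $!$ by the cartesian structure. At a test $t=(r,\pm,\psi)$, interpret the operations as follows.

- $\wedge,\vee,\top,\bot$ are $\min,\max,1,0$, and $\oplus_p$ is convex combination.
- ${\uparrow_\varepsilon}x$ is $\min(1,x+\varepsilon)$, and ${\downarrow_\varepsilon}x$ is $\max(0,x-\varepsilon)$.
- $(+,0)$ is $(\max,0)$ at positive tests and $(\min,1)$ at negative tests.
- $(\rhd x)(t)$ is $0$ if $x$ vanishes on $T_{r-1}$, and is $1$ otherwise.
- A letter acts by
$$a(x)(t)=\min\Big(1,\ \inf_{(a',j)\in\Sigma\times Q}\big[\psi(a',j)+c(a,a',\rho_{r-1}(x,\chi_j))\big]\Big).$$

All these maps are monotone and causal.

**Lemma 12.** *Every axiom of* **C** *and* **P** *holds in $\mathcal M$.*

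*Proof.* (S) holds because $\mathcal M$ is cartesian. At each test, (L), (N), (Cv), (D1) and (T1)–(T4) are elementary facts about $[0,1]$, valid for either reading of $(+,0)$.

At a positive test, (U) and (U′) are the least-fixed-point identities used in Lemma 8. At a negative test they are the images of those identities under $\xi\mapsto1-\xi$. This map exchanges maximum with minimum and least with greatest fixed points, and it preserves convex combinations.

For (D2), there is nothing to prove at $t$ if $(\rhd z)(t)=1$. Otherwise $x\vee z$ and $x$ agree on $T_{r-1}$, so $a(x\vee z)(t)=a(x)(t)$.

For (T5), we have $\rho_{r-1}({\uparrow_\varepsilon}x,\chi_j)\le\varepsilon+\rho_{r-1}(x,\chi_j)$. By (1),
$$c(a,a',\rho_{r-1}({\uparrow_\varepsilon}x,\chi_j))\le c(a,b,\varepsilon)+c(b,a',\rho_{r-1}(x,\chi_j)).$$
Add $\psi(a',j)$, take the infimum over $(a',j)$, and truncate at $1$. ∎

**Lemma 13.** *On the inputs $\hat v_1,\dots,\hat v_n$, the circuits $f$ and $g$ evaluate to $\chi_o$ and $\chi_{o'}$.*

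*Proof.* Let $t=(r,\pm,\psi)$. By (6) and the nonexpansiveness of $\psi$,
$$a(\chi_i)(t)=\min\Big(1,\inf_{(a',j)}\big[\psi(a',j)+d_{r-1}^\uparrow((a,i),(a',j))\big]\Big)=\psi(a,i).$$
So $F_i(\chi)(t)$ is $\tau_i$ evaluated at $\psi$, using the reading of $(+,0)$ at $t$. This is $\mathrm{val}_i(\psi)$ at a positive test and $1-\mathrm{val}_i(1-\psi)$ at a negative one. Thus $(\chi_i)_{i\in Q_f}$ is a fixed point of $F$.

Every state variable in $F$ occurs under a letter, and a letter reads only lower levels. By induction on levels, $F$ has only one fixed point. Lemmas 8 and 12 now give the claim for $f$. The proof for $g$ is the same. ∎

### 5.4 End of the proofs of Theorems 1 and 2

Suppose $f\le{\uparrow_\varepsilon}g$ in **P**. By Lemmas 11–13, $\chi_{o_q}\le\chi_{o'_q}+\varepsilon$ for each $q$. By (6), $d_r(o_q,o'_q)\le\varepsilon$ for all $r$. Lemma 10 gives $d(f,g)\le\varepsilon$. Together with Section 4.2, this proves Theorem 2. ∎

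For Theorem 1, build the model with discrete $\delta$ and $\lambda=1$. This is allowed because the axioms of **C** do not mention $c$. By (2) and induction, $d_r(i,j)$ is then $0$ if $i\sim_rj$ and $1$ otherwise. Another induction shows that $\theta_r$ vanishes on $T_h$ for all $h\le r$.

If $f\le g\vee\theta_r$, then $\chi_{o_q}\le\chi_{o'_q}$ on $T_r$. By (6), $o_q\sim_ro'_q$ for all $q$. By (3), $d(f,g)\le2^{-r}$ for the distance of [21]. If $f\le g$, this holds for every $r$, so $d(f,g)=0$. Together with Section 4.1, this proves Theorem 1. ∎

## 6. Proof of Theorem 3

Translate an expression into a circuit by reading $\mu$ as feedback. In any cartesian category with a Conway operator and an interpretation of the operations, an expression and its circuit have the same meaning.

*Soundness.* In $\mathcal M$, the operations $\wedge,\vee,\top,\bot$ form a bounded lattice that induces the pointwise order. All operations are monotone, and $\dagger$ is a monotone Conway operator. With Lemma 12, this shows that $\mathcal M$ validates **E**. A proof of $E=E'$, or of $E\vee\theta_r=E'\vee\theta_r$, therefore gives $E\le E'$, or $E\le E'\vee\theta_r$, in $\mathcal M$. The argument of Section 5.4 gives the required bound.

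*Completeness.* Tuples of expressions modulo **E** form a cartesian category, with substitution as composition. We use a standard fact [3; 5, Remark 3.2]. A one-variable fixed-point operator satisfying the parameter, composition and diagonal identities extends to a Conway operator, by successive elimination of variables. Here the parameter identity is built into substitution, and the other two are the Conway schemes. So this category is traced.

Every construct, including $\mu$, is provably monotone. By induction on expressions, so is substitution. The trace is built from $\mu$ and substitution, so it is monotone as well. The category is therefore a model of **C**.

If $E$ and $E'$ have distance at most $2^{-r}$, Theorem 1 shows that **E** proves $E\le E'\vee\theta_r$ and $E'\le E\vee\theta_r$. Hence it proves $E\vee\theta_r=E'\vee\theta_r$. If they are bisimilar, it proves $E\le E'$ and $E'\le E$, hence $E=E'$. ∎

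## 7. Proof of Theorem 4

Apart from (Cont), (Pref) and (Codel), the calculus of [21] has the following ingredients:

- equations of bounded size, used at index $0$;
- reflexivity, symmetry, weakening of the index, and the triangle rule;
- the axiom $f\equiv_1g$;
- rules for composition and tensor, which take the maximum of the two indices.

**(a)** In every rule other than (Cont), a conclusion of index $0$ has only premises of index $0$. So if $f\equiv_0g$ is derivable without (Cont), then $f$ and $g$ are connected by replacements of subcircuits. Each replacement uses (Codel) or a valid equation of bounded size. Choose $N>1$ larger than this bound.

The *length* of a walk is the number of letter nodes it passes. A wire is *live* if a walk from an output reaches it. Call a circuit *$N$-periodic* if every live closed walk has length divisible by $N$. We show that replacements preserve this property.

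In our orientation, both sides of (Codel) have no outputs. No live walk enters them, so (Codel) preserves the property.

Now let $h'$ arise from an $N$-periodic circuit $h$ by replacing $\ell$ with $\ell'$, where $d(\ell,\ell')=0$ and $|\ell|,|\ell'|<N$. Bisimilarity gives two facts, for each output $o$ and input $v$ of $\ell$ and $\ell'$:

1. The two circuits have the same set of lengths of walks from $o$ to $v$.
2. One has arbitrarily long walks from $o$ exactly when the other does.

By fact 1, a walk in $h'$ with endpoints in the common context can be converted to a walk in $h$ with the same endpoints and length. In particular, context wires that are live in $h'$ are live in $h$.

Closed walks decompose into simple cycles, so consider a live simple cycle of $h'$. If it meets the context, it converts to a live closed walk of $h$. Its length is then divisible by $N$.

Otherwise the cycle lies inside $\ell'$. Suppose its length is positive. Then $\ell'$ has arbitrarily long walks from some live output, and by fact 2 so does $\ell$. A long enough walk repeats a letter node. Hence $\ell$ contains a simple cycle of positive length that is live in $h$. This length is less than $N$, a contradiction. So the cycle has length $0$, and $h'$ is $N$-periodic.

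The circuit $\mu x.a^Nx$ is $N$-periodic and $\mu x.ax$ is not. They are bisimilar, so the calculus is incomplete.

For the last sentence of (a), note that any axiom of a theory of chart circuits satisfying Theorem 1(a) must relate circuits at distance $0$. The same invariant therefore applies.

**(b)** Choose $\kappa\in(0,1]$ no larger than any positive index of an axiom. We claim that if $f\equiv_\varepsilon g$ is derivable with $\varepsilon<\kappa$, then so is $f\equiv_0g$.

Use induction on the well-founded derivation. An axiom with index below $\kappa$ has index $0$. In each finitary rule, the premises have indices at most $\varepsilon$, so we apply the induction hypothesis and reapply the rule at index $0$. For (Cont), apply the induction hypothesis to a premise with index in $(\varepsilon,\kappa)$. This proves the claim.

The circuits $a^r0$ and $a^{r+1}0$ have distance exactly $2^{-r}$. When $2^{-r}<\kappa$, completeness and the claim would make them provably at distance $0$, contradicting soundness. ∎
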